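# A Short Proof of the Decidability Border for Dynamic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwentick, Vortmeier and Zeume (2015) classified fragments of DynFO by the decidability of emptiness, consistency and history independence. We give a short, self-contained proof of their classification. Its hardest entry, the decidability of history independence for first-order programs with unary input relations, is obtained by removing one interval of elements from two runs at once. The same pigeonhole argument settles two further entries. The other decidable entries need only Dickson's lemma and Ramsey's theorem for pairs.

## 1 Introduction

A dynamic program keeps the answer to a query up to date while facts are inserted into and deleted from a database. In the framework of Patnaik and Immerman [9], and the related one of Dong, Su and Topor [4], it stores auxiliary relations and redefines them after each modification. DynFO-programs do so with first-order formulas, and DynProp-programs with quantifier-free ones.

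Schwentick, Vortmeier and Zeume [11] asked what can be decided from the text of such a program. A program is *empty* if its answer is never non-empty. It is *consistent* if the current input determines its answer, and *history independent* if the current input determines all its auxiliary relations. Their results form the following classification.

**Theorem 1.1** ([11, Table 1]). *All entries of Table 1 hold.*

| | Emptiness, Consistency | Emptiness for consistent programs | History independence |
|---|---|---|---|
| Undecidable | DynFO(1-in, 0-aux), DynProp(1-in, 2-aux), DynProp(2-in, 0-aux) | DynFO(2-in, 0-aux), DynFO(1-in, 2-aux) | DynFO(2-in, 0-aux) |
| Decidable | DynProp(1-in, 1-aux) | DynFO(1-in, 1-aux), DynProp(1-in), DynProp(1-aux) | DynFO(1-in), DynProp(1-aux) |

*Table 1. The labels "ℓ-in" and "m-aux" bound the arities of the input and the auxiliary relations.*

The longest argument in [11] is the one for history independence of DynFO(1-in)-programs. It characterizes history independence by three local conditions and sorts insertion sequences into a normal form. It then builds formulas that forecast bad states, plays games on homogeneous states, and finally reorders and shortens a minimal counterexample. We know of no later proof.

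Our proof compares two runs and never reorders anything. Let $S(I)$ be the state obtained by inserting the input $I$ from left to right. History independence says that every modification $\delta$ takes $S(I)$ to $S(\delta(I))$. A finite automaton can follow the runs for both $I$ and $\delta(I)$, so a large counterexample contains an interval that can be cut from both. The local conditions, the sorting and the games on states all disappear.

The same cut handles emptiness of consistent programs with unary input, without the characterization of regular languages from [6]. For DynProp(1-in, 1-aux), a short fixed-point iteration replaces transfer automata and the coverability theorem for transfer Petri nets. For DynProp(1-aux), one lemma serves both entries, and it also closes a gap in the sunflower argument of [11] (Remark 4.7).

Several ingredients are known, and we reprove them where they are needed. The symmetry of history independent states is due to Dong and Su [3]. Its description by finite tables, and the use of truncated counts, come from [11]. Reading an insertion run as a word goes back to [5, 6] and is used for emptiness in [11]. The locality of quantifier-free updates is the substructure lemma of [6, 13], which [13] combines with Ramsey's theorem. The fixed-point iteration is backward reachability for well-structured systems [1], in the logical form of [7]. Lemma 5.2 and the undecidability proofs are streamlined versions of arguments in [11].

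**Outline.** Sections 2 and 3 fix the setting and prove the Cut Lemma. Sections 4, 5 and 6 treat emptiness, consistency and history independence, and Section 7 concludes. The proof for DynFO(1-in) is in Section 6.1 and depends only on Sections 2 and 3.

## 2 Preliminaries

Domains are finite and non-empty, and $[n]=\{1,\dots,n\}$. Schemas are finite and relational. A relation of arity 0 is a *bit*, and a schema is *monadic* if all its arities are at most 1.

The *type* of a tuple is its atomic type, including the equalities between its entries and the values of the bits. The *color* of an element is its type. For $k\ge1$, the *$k$-census* of a set of elements records how many of them have each color, with numbers above $k$ replaced by $k$. The *width* of a formula is its quantifier depth plus its number of free variables.

**Lemma 2.1** (folklore). *Over a monadic schema, the truth of a formula of width at most $k$ at a tuple $\bar a$ depends only on the type of $\bar a$ and the $k$-census of the structure.*

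*Proof.* In the Ehrenfeucht–Fraïssé game, Duplicator answers each new element by a new element of the same color. Before each move fewer than $k$ elements are pebbled, so such an element exists. ∎

In particular, satisfiability and equivalence of monadic sentences over finite structures are decidable. We use four further classical results.

- **Dickson [2].** Every infinite sequence $v_0,v_1,\dots$ in $\mathbb N^d$ has $i<j$ with $v_i\le v_j$ componentwise.
- **Ramsey [10].** From $c$ and $h$ one can compute $n$ such that every $c$-coloring of the pairs of an $n$-element set is constant on the pairs of some $h$-element subset.
- **Trakhtenbrot [12].** Finite satisfiability is undecidable for first-order sentences over one binary relation.
- **Minsky [8].** It is undecidable whether a deterministic two-counter machine, started with zero counters, *halts*, that is, reaches its final state. Its transitions increment a counter, decrement a positive counter, or check that a counter is zero.

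## 3 The dynamic complexity setting

We use the model of [11]. A *state* consists of a domain, an *input* over a schema $\tau_{\rm in}$, and auxiliary relations over a schema $\tau_{\rm aux}$. One auxiliary relation is the *query relation*. A *modification* $o(\bar a)$ applies an operation $o\in\{\mathrm{ins}_R,\mathrm{del}_R\mid R\in\tau_{\rm in}\}$ to a tuple. It may leave the input unchanged.

A *program* $P$ has a first-order update formula $\phi^R_o(\bar x;\bar y)$ for each $R\in\tau_{\rm aux}$ and each operation $o$. After $o(\bar a)$, the relation $R$ consists of the tuples $\bar b$ for which $\phi^R_o(\bar a;\bar b)$ held before. In the *initial state* over a domain $D$, the input is empty and the auxiliary relations are given by first-order formulas. DynProp-programs have quantifier-free update formulas, but their initialization may use quantifiers.

We write $P_\alpha(S)$ for the state reached from $S$ by a modification sequence $\alpha$. If $S$ is the initial state over $D$, we write $P_\alpha(D)$ and call this state *reachable*. An *insertion sequence* consists of pairwise distinct insertions.

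Over a domain $D$, the program is

- *empty* if the query relation is empty in all reachable states,
- *consistent* if reachable states with the same input have the same query relation, and
- *history independent* if reachable states with the same input are equal.

The three decision problems ask whether these properties hold over all domains. Over a single domain they can be checked by listing the reachable states. It therefore suffices to compute a *cutoff*: a bound on the size of the smallest domain over which the property fails, if there is one.

We will use four observations.

**(O1) Symmetry.** A permutation $\pi$ of $D$ maps $P_\alpha(D)$ to $P_{\pi(\alpha)}(D)$, since formulas respect isomorphisms.

**(O2) Composition.** For a fixed list of operations, the resulting state is first-order definable in the old state, with the arguments as parameters. One simply substitutes the update formulas into each other. For DynProp-programs the definitions are quantifier-free.

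**(O3) Locality.** Let $P$ be a DynProp-program and let $\bar a$ have the same type in $S$ as $\bar a'$ in $S'$. Apply modifications over $\bar a$ to $S$, and the corresponding ones over $\bar a'$ to $S'$. By (O2), the two types still agree afterwards.

**(O4) Unused elements.** Let $P$ be a DynProp-program whose initialization formulas have width at most $k$. Removing elements of $D$ that occur neither in $\alpha$ nor in $\bar b$ preserves the type of $\bar b$ in $P_\alpha(D)$, as long as $k$ elements remain. Indeed, on the empty input the initialization speaks only about equality, so Lemma 2.1 and then (O3) apply.

Now let $\tau_{\rm in}$ be monadic, and let $I$ be an input over $[n]$ whose elements have colors $c_1,\dots,c_n$. The *sweep* of $I$ has $n$ stages. Stage $i$ inserts $i$ into the unary relations that contain it in $I$, and inserts the bits that are true in $I$, in a fixed order of the symbols. So its list of operations depends only on $c_i$. Let $S_i(I)$ be the state reached from the initial state after $i$ stages. The last state $S(I)=S_n(I)$ has input $I$.

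**Definition 3.1.** A *$k$-summary* assigns to every $n$ and every input $I$ over $[n]$ values $r_0(I),\dots,r_n(I)$ from a fixed finite set, such that

- $r_0(I)$ depends only on $\min(k,n)$, and
- $r_{i+1}(I)$ depends only on $r_i(I)$, $c_{i+1}$ and $\min(k,n-i)$.

We call $r_n(I)$ the *last value* of $I$.

**Lemma 3.2** (Cut Lemma). *Let $0\le i<j\le n-k$ and $r_i(I)=r_j(I)$. Then removing the elements $i+1,\dots,j$ from $I$, and renumbering the rest in order, preserves the last value.*

*Proof.* Up to position $i$, both inputs have the same colors and at least $k$ elements ahead. So both reach the value $r_i(I)=r_j(I)$. From there on, the shorter input has the same colors and the same numbers of remaining elements as $I$ has from position $j$. ∎

In particular, if a summary has $N$ possible values, then every last value already occurs for some $n<N+k$.

## 4 The Emptiness Problem

### 4.1 Emptiness of general dynamic programs

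**Theorem 4.1.** *Emptiness is undecidable for (a) DynFO(1-in, 0-aux), (b) DynProp(1-in, 2-aux) and (c) DynProp(2-in, 0-aux).*

*Proof.* Consider a finite automaton whose transitions have labels $o(\bar x)[g]$, where $o$ is an operation and the optional *guard* $g(\bar x)$ is a formula. A program can run this automaton with one bit $Q_q$ for each automaton state $q$. Initially only the bit of the start state is true. Under $o$, the new value of $Q_q$ is the disjunction of $Q_p\wedge g(\bar x)$ over all transitions with label $o(\bar x)[g]$ from some $p$ to $q$. Thus $Q_q$ holds exactly if the modifications so far label a path to $q$ on which each guard held when it was passed.

Given a two-counter machine, we replace each instruction by a path of such transitions. Each counter has its own copy of the relations below, all initially empty.

(a) The counter value is $|U|$, for a unary input relation $U$. Increment is $\mathrm{ins}_U(x)[\neg U(x)]$, decrement is $\mathrm{del}_U(x)[U(x)]$, and the zero test is $\mathrm{del}_U(x)[\neg\exists y\,U(y)]$.

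(b) We arrange $U$ as a stack, with auxiliary relations $\mathit{Top}$, $\mathit{Bot}$, $E$ and a bit $B$ for "non-empty". They are updated simultaneously:

| | $\mathit{Top}$ | $\mathit{Bot}$ | $E$ | $B$ |
|---|---|---|---|---|
| $\mathrm{ins}_U(a)$ | $\{a\}$ | $\mathit{Bot}$ if $B$, else $\{a\}$ | $E\cup(\mathit{Top}\times\{a\})$ | true |
| $\mathrm{del}_U(a)$ | $\{y: E(y,a)\}$ | $\mathit{Bot}\setminus\{a\}$ | $\{(y,z)\in E: z\ne a\}$ | $B\wedge\neg\mathit{Bot}(a)$ |

The transitions are those of (a), with guard $\mathit{Top}(x)$ for decrements and guard $\neg B$ for zero tests.

(c) The input holds a tree with node set $U$ and with edges $E$ directed away from the root. The relation $Z$ contains just the root, and $X$ contains one node, whose depth is the counter value. A scratch relation $Y$ is empty between instructions. The paths are as follows, where *start* is run once per counter before the simulation.

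- *start:* $\mathrm{ins}_Z(x)$; $\mathrm{ins}_U(x)[Z(x)]$; $\mathrm{ins}_X(x)[Z(x)]$.
- *increment:* $\mathrm{ins}_Y(y)[\neg U(y)]$; $\mathrm{ins}_U(y)[Y(y)]$; $\mathrm{ins}_E(x,y)[X(x)\wedge Y(y)]$; *move*.
- *decrement:* $\mathrm{ins}_Y(y)$; $\mathrm{ins}_E(y,x)[X(x)\wedge Y(y)\wedge E(y,x)]$; *move*.
- *zero test:* $\mathrm{ins}_X(x)[X(x)\wedge Z(x)]$.
- *move:* $\mathrm{del}_X(x)[X(x)]$; $\mathrm{ins}_X(y)[Y(y)]$; $\mathrm{del}_Y(y)[Y(y)]$.

So an increment moves $X$ to a new child, and a decrement moves it to the parent.

In all three cases, a completed path performs its instruction and preserves the stated representation. Conversely, every finite run of the machine can be followed over a large enough domain. Finally we add a fresh input bit $F$ and a transition $\mathrm{ins}_F[\neg F]$ from the final state to a new state $f$. With query bit $Q_f$, the program is non-empty exactly if the machine halts. ∎

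The remaining fragment is decided by computing backwards.

**Lemma 4.2.** *From a DynProp(1-in, 1-aux)-program and an existential sentence $\psi$, one can compute an existential sentence $\Diamond\psi$ that holds in a state $S$ exactly if $P_\alpha(S)\models\psi$ for some $\alpha$.*

*Proof.* Let $\psi_0=\psi$. Let $\psi_{i+1}$ say that $\psi_i$ holds now or after some single modification. By (O2), these sentences are existential. We compute them until $\psi_{i+1}$ is equivalent to $\psi_i$, and output $\psi_i$.

If this never happens, there are states $S_i\models\psi_{i+1}\wedge\neg\psi_i$ for all $i$. Apply Dickson's lemma to their numbers of elements of each color. It gives $i<j$ such that $S_i$ is isomorphic to an induced substructure of $S_j$. Then $S_j$ satisfies the existential sentence $\psi_{i+1}$, and hence $\psi_j$, a contradiction. ∎

**Theorem 4.3.** *Emptiness is decidable for DynProp(1-in, 1-aux).*

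*Proof.* Let $\psi$ say that the query relation is non-empty. Whether $\Diamond\psi$ holds in some initial state is a monadic satisfiability question. ∎

### 4.2 Emptiness of consistent dynamic programs

**Theorem 4.4.** *Emptiness is undecidable for consistent programs in (a) DynFO(2-in, 0-aux) and (b) DynFO(1-in, 2-aux).*

*Proof.* (a) Let the query bit say whether the current input satisfies a given sentence, and apply Trakhtenbrot's theorem.

(b) There is one unary input relation $U$. The program keeps the set $V$ of all elements ever inserted, linearly ordered by first insertion. It can store numbers up to $|V|$ as initial segments of $V$. Increments, decrements and comparisons are then first-order definable.

In this way it stores $|U|$, a step count $s$, and the counters of a given machine, whose control state is kept in bits. Whenever $V$ grows and the machine has not stopped, it simulates one step and increments $s$. The query bit says that the machine has halted and $s\le|U|$. Since $|U|\le|V|$, this bit is true exactly if the machine halts within $|U|$ steps. So the program is consistent, and it is non-empty exactly if the machine halts. ∎

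**Theorem 4.5.** *Emptiness is decidable for consistent programs in (a) DynFO(1-in, 1-aux) and (b) DynProp(1-in).*

*Proof.* By consistency, only the states $S(I)$ matter. In each case we give a summary whose last value witnesses non-emptiness, and the Cut Lemma yields a cutoff. We take $k$ at least as large as the widths of the initialization formulas, so the condition on $r_0$ follows from Lemma 2.1. By (O1), every permutation of $\{i+1,\dots,n\}$ is an automorphism of $S_i(I)$.

(a) Let $k\ge2$ also bound the widths of the formulas that (O2) gives for the stages. Let $r_i(I)$ consist of the $k$-census of $[i]$ and the color of $n$, both taken in the full state $S_i(I)$.

The elements $i+1,\dots,n$ share one color. So $r_i(I)$ and $\min(k,n-i)$ determine the $k$-census of $S_i(I)$, the color of $i+1$, and whether $i+1=n$. Given these data and $c_{i+1}$, Lemma 2.1 shows that the next color of an element depends only on its present color and on whether it is $i+1$. This determines $r_{i+1}(I)$. The last value shows whether the query relation is empty.

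(b) Let $m\ge1$ bound all arities and let $k>m$. Let $r_i(I)$ be the type in $S_i(I)$ of the tuple $\bar b$ of the last $\min(m,n)$ elements.

If $n-i\le m$, then $i+1$ is a known entry of $\bar b$. Otherwise, every tuple of $m$ distinct entries of $(i+1,\bar b)$ has type $r_i(I)$, and no atom involves more than $m$ elements. In both cases the type of $(i+1,\bar b)$ is known. By (O3), this type and $c_{i+1}$ determine $r_{i+1}(I)$.

If the program is non-empty, then by (O1) and consistency some $S(I)$ has a query tuple with all entries in $\bar b$. The last value shows this. ∎

For inputs of higher arity, we cut an interval out of a sequence of tuples.

**Lemma 4.6.** *From a DynProp(1-aux)-program and a number $s$, one can compute a number $N$ with the following property. For every input $I$ over $D$ with more than $N$ facts and every $\bar b\in D^s$, there are insertion sequences $\alpha$ and $\beta$ such that $\alpha$ yields $I$, $\beta$ is shorter than $\alpha$, and $\bar b$ has the same type in $P_\alpha(D)$ and $P_\beta(D)$.*

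*Proof.* Let $\ell$ bound the input arities, let $M$ be the number of types of $(s+\ell)$-tuples in states, and let $h=M^M+2$. For computably large $N$, Ramsey's theorem gives distinct tuples $t_1,\dots,t_h$ in one relation $R$ of $I$ such that the type of $(\bar b,t_i,t_j)$ in $I$ is the same for all $i<j$.

Choose a position at which $t_1$ and $t_2$ differ, and let $e_i$ be the entry of $t_i$ there. The $e_i$ are pairwise distinct. Moreover, $e_i$ is *private* to $t_i$: it does not occur in $(\bar b,t_j)$ for $j\ne i$. An occurrence with $i<j$ would force $e_1=e_2$, by comparing both with $(\bar b,t_3)$. An occurrence with $i>j$ would force $e_2=e_3$, by comparing both with $(\bar b,t_1)$.

Let $\alpha$ insert all other facts of $I$, reaching a state $S_0$, and then $R(t_1),\dots,R(t_h)$, reaching $S_1,\dots,S_h$. For $u>i$, let $\gamma_i(u)$ be the type of $(\bar b,t_u)$ in $S_i$.

Suppose that $u,v>i\ge1$ and $\gamma_{i-1}(u)=\gamma_{i-1}(v)$. Then $(\bar b,t_i,t_u)$ and $(\bar b,t_i,t_v)$ have the same type in $S_{i-1}$. Their auxiliary atoms agree because these are at most unary. Their input atoms agree in $I$, and by privacy the only facts still missing on them are $R(t_i),R(t_u)$ and $R(t_i),R(t_v)$, respectively. So (O3) gives $\gamma_i(u)=\gamma_i(v)$.

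By induction, there are functions $g_i$ on types with $\gamma_i(u)=g_i(\gamma_0(u))$ for all $u>i$. By the choice of $h$, there are $i<j<h$ with $g_i=g_j$. Then $(\bar b,t_{j+1},\dots,t_h)$ satisfies the same auxiliary atoms in $S_i$ and $S_j$. By privacy it also satisfies the same input atoms. Obtain $\beta$ from $\alpha$ by omitting $R(t_{i+1}),\dots,R(t_j)$, and apply (O3). ∎

**Remark 4.7.** The proof of [11, Theorem 4.7(b)] takes a sunflower of tuples and asserts that petals of equal type keep equal types while other petals are inserted. This can fail when input facts join different petals. For example, the update formula $\phi^U_{\mathrm{ins}_E}(x_1,x_2;y)=E(x_1,y)$ separates the neighbors of $x_1$ from the other elements. Ramsey's theorem makes such facts uniform.

**Theorem 4.8.** *Emptiness is decidable for consistent DynProp(1-aux)-programs.*

*Proof.* Suppose the program is non-empty over $D$. By consistency, some insertion sequence produces a non-empty query relation. Take a shortest one, and an element $b$ whose type witnesses non-emptiness. If its length exceeded the number $N$ of Lemma 4.6 for $s=1$, then $\alpha$ would produce the same query relation, and $\beta$ would be a shorter witness. So the length is at most $N$, and (O4) gives a cutoff. ∎

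## 5 The Consistency Problem

**Theorem 5.1.** *Consistency is undecidable for the three classes of Theorem 4.1.*

*Proof.* Take the programs constructed there. If the machine does not halt, the program is empty and hence consistent. Otherwise some sequence ending in $\mathrm{ins}_F$ makes $Q_f$ true. A second $\mathrm{ins}_F$ makes it false without changing the input. ∎

For decidability we use a common form of [11, Lemmas 5.1 and 6.2(a)]. Let $\approx$ be an equivalence relation on the states over $D$ that is preserved by every modification. A state $S$ is *critical* if there are sequences $\sigma,\sigma'$ of length at most 2 such that $P_\sigma(S)$ and $P_{\sigma'}(S)$ have the same input but are not equivalent.

**Lemma 5.2.**

(a) *If no insertion sequence of length below $r$ leads to a critical state, then insertion sequences of length $r$ that yield the same input lead to equivalent states.*

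(b) *If no insertion sequence leads to a critical state, then all reachable states with the same input are equivalent.*

*Proof.* (a) Two such sequences differ by swaps of adjacent insertions. Each swap takes place at a non-critical state.

(b) By (a), the insertion sequences for an input $I$ lead into a single class $[I]$. It suffices to show that each modification $\delta$ maps some member of $[I]$, and hence every member, into $[\delta(I)]$.

If $\delta$ inserts a new fact, this holds by definition. If $\delta(I)=I$, compare $\delta$ with the empty sequence. If $\delta$ deletes a fact of $I$, take an insertion sequence for $I$ that ends with the insertion $\delta'$ of this fact, and compare $\delta'\delta$ with the empty sequence. ∎

**Theorem 5.3.** *Consistency is decidable for DynProp(1-in, 1-aux).*

*Proof.* Let $S\approx S'$ if $P_\beta(S)$ and $P_\beta(S')$ have the same query relation for every $\beta$. A reachable critical state witnesses inconsistency. By Lemma 5.2(b), every inconsistent program has one.

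Run two copies of the auxiliary relations on a common input, and apply Lemma 4.2 to the sentence "the two query relations differ". This expresses $S\not\approx S'$ existentially, for states with the same input.

Whether two given lists of operations yield the same input is a quantifier-free condition on their arguments, since only the modified facts need to be compared. So by (O2), criticality is expressed by an existential sentence $\kappa$. We test whether $\Diamond\kappa$ holds in some initial state. ∎

## 6 The History Independence Problem

**Theorem 6.1.** *History independence is undecidable for DynFO(2-in, 0-aux).*

*Proof.* Given a sentence $\varphi$, use one bit $B$ that is initially false and is always updated to $B\vee\varphi$. If $\varphi$ has no finite model, then $B$ stays false. Otherwise build a model, make one more modification, and delete all facts. The input is empty again, but $B$ is true. ∎

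### 6.1 Unary input relations

Fix a DynFO(1-in)-program $P$. A *table* $f$ specifies, for each $R\in\tau_{\rm aux}$, a set of input types of the arity of $R$. There are finitely many tables, and we fix an order on them. For an input $I$, let $I^f$ be the state in which each $R$ consists of the tuples of the specified types. We say that this state *has table $f$*. A state may have several tables or none.

**Lemma 6.2** (cf. [3]). *If $P$ is history independent over $D$, then every reachable state over $D$ has a table.*

*Proof.* Let $\alpha$ yield $I$, and let $\bar a$ and $\bar b$ have the same type in $I$. As $I$ is monadic, some automorphism $\pi$ of $I$ maps $\bar a$ to $\bar b$. The sequence $\pi(\alpha)$ also yields $I$, so by (O1) and history independence $\pi$ is an automorphism of $P_\alpha(D)$. Hence $\bar a$ and $\bar b$ lie in the same auxiliary relations. ∎

"The state has table $g$" is a first-order sentence. Let $w$ be a single operation or the list of operations of a stage. Apply (O2) to this sentence, and replace the auxiliary atoms by their definitions under a table $f$. This gives a formula $\mathrm{step}_{f,w,g}(x)$ over the *monadic* schema $\tau_{\rm in}$ with

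$$J\models \mathrm{step}_{f,w,g}(a)\quad\Longleftrightarrow\quad P_{w(a)}(J^f)\text{ has table }g.$$

Here $w(a)$ applies the operations of $w$ to $a$, and operations on bits ignore $a$. Similarly, a sentence $\mathrm{init}_g$ holds in an empty input exactly if the initial state has table $g$. Let $k\ge1$ bound the widths of these finitely many formulas.

For an input $I$ over $[n]$, let $p_i(I)$ be the $k$-census of $[i]$ in $I$. Let $f_i(I)$ be the least table of $S_i(I)$ if all of $S_0(I),\dots,S_i(I)$ have tables, and let $f_i(I)=\bot$ otherwise.

**Lemma 6.3.** *The pairs $r_i=(p_i,f_i)$ form a $k$-summary.*

*Proof.* The census $p_0$ is zero, and $p_{i+1}$ is determined by $p_i$ and $c_{i+1}$. By Lemma 2.1 for the sentences $\mathrm{init}_g$, the value $f_0$ depends only on $\min(k,n)$. If $f_i=\bot$, then $f_{i+1}=\bot$.

Otherwise $S_i(I)=J^{f_i}$, where $J$ is the input after $i$ stages. In $J$, the elements of $[i]$ have their colors from $I$, and the other $n-i$ elements lie in no unary relation. The bits of $J$ are false if $p_i$ is zero, and can be read from $p_i$ otherwise. So $p_i$ and $\min(k,n-i)$ determine the $k$-census of $J$ and the color of $i+1$ in $J$. By Lemma 2.1, they determine which step formulas hold at $i+1$. Together with $f_i$ and $c_{i+1}$, this gives $f_{i+1}$. ∎

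**Theorem 6.4.** *History independence is decidable for DynFO(1-in).*

*Proof.* For an input $I$ over $[n]$ and a modification $\delta=o(a)$, call $(I,\delta)$ a *defect* if

$$f_n(I)=\bot,\qquad f_n(\delta(I))=\bot,\qquad\text{or}\qquad P_\delta(S(I))\ne S(\delta(I)).$$

If $o$ modifies a bit, then $a$ is an arbitrary element.

The program is history independent over $[n]$ exactly if there is no defect over $[n]$. Indeed, history independence excludes the third case by definition, and the first two by Lemma 6.2. Conversely, suppose there is no defect. The sweep of the empty input is empty, so induction on $\alpha$ shows that $P_\alpha([n])=S(I)$ whenever $\alpha$ yields $I$.

If $f=f_n(I)$ and $g=f_n(\delta(I))$ are tables, the third case says that $\mathrm{step}_{f,o,g}(a)$ fails in $I$. By Lemma 2.1, being a defect therefore depends only on $o$, the color of $a$ in $I$, and the last values of $I$ and $\delta(I)$.

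Let $N$ be the number of possible values of the summary, and let $(I,\delta)$ be a defect with $n\ge 2N^2+k$. Label each position $i\in\{0,\dots,2N^2\}$ with

$$r_i(I),\qquad r_i(\delta(I)),\qquad\text{and the truth value of } a\le i.$$

Two positions $i<j$ get the same label. Remove the elements $i+1,\dots,j$ from both $I$ and $\delta(I)$. The element $a$ survives with its color, and $o(a)$ still turns the first input into the second. By the Cut Lemma, both last values are unchanged. So we obtain a defect over a smaller domain, and $2N^2+k$ is a cutoff. ∎

### 6.2 Unary auxiliary relations

**Theorem 6.5.** *History independence is decidable for DynProp(1-aux).*

*Proof.* We use Lemma 5.2 with equality as $\approx$. A reachable critical state refutes history independence. Conversely, suppose history independence fails over $D$. By Lemma 5.2(b), there is a shortest insertion sequence $\alpha_0$ that leads to a critical state.

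Let $\bar b$ list the arguments of the witnessing sequences $\sigma,\sigma'$, followed by an element whose color differs in the two outcomes. We pad $\bar b$ to length $s=4\ell+1$, where $\ell$ bounds the input arities. By (O3), and since $\sigma$ and $\sigma'$ modify only facts over $\bar b$, every state in which $\bar b$ has the same type is critical.

Suppose $\alpha_0$ is longer than the number $N$ of Lemma 4.6, and take $\alpha$ and $\beta$ from that lemma. By Lemma 5.2(a), $\alpha$ leads to the same state as $\alpha_0$. So the shorter sequence $\beta$ leads to a critical state, a contradiction. Hence $\alpha_0$ has length at most $N$, and (O4) gives a cutoff. ∎

This completes the proof of Theorem 1.1.

## 7 Conclusion

Five of the six decidable entries of Table 1 come from one idea: a suitably ordered insertion run has a finite summary, so a long run contains an interval that can be omitted. For history independence with unary input, it is enough to summarize two runs side by side.

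We have not optimized the cutoffs. The one in Theorem 6.4 is quadratic in the number of tables, whereas the one in [11] is linear. We have also not treated the supplementary results of [11] outside the classification, which concern built-in orders, modulo queries and general reductions between emptiness and consistency. The cases left open there, starting with DynProp(2-in, 2-aux), are not settled here, since Lemma 4.6 needs the auxiliary relations to be unary.

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. *LICS*, 1996.
2. L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. *Amer. J. Math.* 35, 1913.
3. G. Dong, J. Su. Deterministic FOIES are strictly weaker. *Ann. Math. Artif. Intell.* 19, 1997.
4. G. Dong, J. Su, R. Topor. Nonrecursive incremental evaluation of Datalog queries. *Ann. Math. Artif. Intell.* 14, 1995.
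5. G. Dong, L. Wong. Some relationships between the FOIES and $\Sigma^1_1$ arity hierarchies. *Bull. EATCS* 61, 1997.
6. W. Gelade, M. Marquardt, T. Schwentick. The dynamic complexity of formal languages. *ACM Trans. Comput. Log.* 13(3), 2012.
7. S. Ghilardi, S. Ranise. Backward reachability of array-based systems by SMT solving: termination and invariant synthesis. *Log. Methods Comput. Sci.* 6(4), 2010.
8. M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
9. S. Patnaik, N. Immerman. Dyn-FO: A parallel, dynamic complexity class. *PODS*, 1994.
10. F. P. Ramsey. On a problem of formal logic. *Proc. London Math. Soc.* 30, 1930.
11. T. Schwentick, N. Vortmeier, T. Zeume. Static analysis for logic-based dynamic programs. *CSL*, LIPIcs 41, 308–324, 2015. Statement numbers refer to the full version, arXiv:1507.04537.
12. B. A. Trakhtenbrot. The impossibility of an algorithm for the decision problem on finite classes. *Dokl. Akad. Nauk SSSR* 70, 1950.
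13. T. Zeume, T. Schwentick. On the quantifier-free dynamic complexity of Reachability. *Inf. Comput.* 240, 2015.
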